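\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\cS}{\mathcal S}
\newcommand{\J}{\mathcal J}
\newcommand{\Sg}{\Sigma}

\title{A Reflection Proof that the Space\\ of World-Sheets is K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS$ be the space of compact oriented codimension-2 submanifolds of an
oriented pseudo-Riemannian manifold, with prescribed boundary and definite
normal planes. LeBrun proved that rotation of the normal planes is a formally
integrable complex structure on $\cS$, for which the $L^2$ metric is K\"ahler.
We give an elementary proof, valid in all dimensions and signatures. A
reflection shows that the obstructions can be computed one normal plane at a
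time, and they then vanish because a plane is 2-dimensional.
\end{abstract}

\section{Introduction}

A time-like surface in a 4-dimensional space-time has Euclidean normal planes.
If everything is oriented, an infinitesimal deformation of the surface can
therefore be turned through a right angle, and the space $\cS$ of such surfaces
with a given boundary acquires an almost-complex structure $\J$. LeBrun
\cite{leb} showed that the Nijenhuis tensor of $\J$ vanishes and that the $L^2$
metric has closed K\"ahler form. His theorem holds for codimension-2
submanifolds with definite normal planes in any dimension and signature. The
purpose of this note is to give a short proof of it in that generality
(Theorems \ref{int} and \ref{kah}). We also check that the Levi-Civita
connection exists, which is not automatic in infinite dimensions, and that $\J$
is parallel (Proposition \ref{par}). The supplementary results of \cite{leb},
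on real-analytic metrics and on the K\"ahler class, are neither used nor
reproved here.

For knots in a 3-manifold the theorem is due to Brylinski \cite{bryl}.
LeBrun's proof, building on Lempert's \cite{lemp}, imbeds $\cS$ in a space of
submanifolds of a twistor CR manifold. The simplest earlier proof known to us
is that of Fiorenza and L\^e \cite{fl}, who develop an argument of Henrich
\cite{hen}. They work with closed submanifolds of a Riemannian manifold, and
also treat parallel vector cross products, which we do not. From the ambient
Levi-Civita connection they construct an auxiliary connection on the space of
submanifolds, prove by means of geodesic variations that it is torsion-free,
and then show that it preserves $\J$. In both \cite{leb} and \cite{fl}, the
closedness of the K\"ahler form is a separate argument, by integration over the
fiber.

Here both halves of the theorem follow from one symmetry, with no twistor
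space, connection or fiber integration. Tilting a tangent space with slope $p$
is the mirror image of tilting it with slope $-p$, so the geometry of the
normal plane is insensitive to tilting, to first order. What is left is the
classical dimension count which shows that an oriented Riemannian surface is
K\"ahler. The boundary and the signature play no part in this argument.

Two precedents should be mentioned. Michor and Mumford \cite[\S4]{mm} likewise
compute at the center of a normal graph chart, for plane curves. And the
insensitivity to tilting has a counterpart in \cite[\S2]{fl}, where the proof
of torsion-freeness uses the second-order vanishing of an inner product of
tangential components.

\section{World-Sheets and Their Charts}

Throughout, $(M,g)$ is a smooth oriented pseudo-Riemannian $n$-manifold, and
$B\subset M$ is a closed submanifold of codimension 3, possibly empty.

\begin{defn}
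A {\em world-sheet} is a smooth compact oriented submanifold-with-boundary
$\Sg\subset M$ of codimension 2 such that $g$ is definite on each normal plane
$\nu_x=(T_x\Sg)^\perp$. The set of world-sheets with boundary $B$ is denoted by
$\cS$.
\end{defn}

For a world-sheet, $T_xM=T_x\Sg\oplus\nu_x$ is an orthogonal direct sum. Hence
$\nu$ is oriented, and $g|_{T\Sg}$ is non-degenerate and has a volume form
$\mu_\Sg$. On each normal plane we write $\langle\ ,\ \rangle$ for whichever of
$\pm g$ is positive.

We give $\cS$ its usual Fr\'echet manifold structure, as in \cite{leb}. Fix
$\Sg\in\cS$ and prolong it slightly past its boundary. Identify a tubular
neighborhood with a neighborhood of the zero section of the normal bundle, by a
map whose derivative along the zero section is the identity of $T\Sg\oplus\nu$.
The {\em chart centered at} $\Sg$ assigns to each $C^1$-small element $s$ of
$$E=\{s\in C^\infty(\Sg,\nu)\ :\ s|_B=0\}$$
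its graph $\Sg_s$. In particular $T_\Sg\cS=E$, and rotation of each $\nu_x$
through $+90^\circ$ defines an endomorphism $\J$ of $T_\Sg\cS$ with $\J^2=-1$.

At a general point $s$ of the chart, a vector $v\in E$ moves $s(x)$ along the
fiber with velocity $v(x)$. It thus represents the normal field $v^\perp$ on
$\Sg_s$, where $\perp$ denotes the component normal to $\Sg_s$ at $s(x)$. Since
$\Sg_s$ is a graph, oriented by its projection to $\Sg$, the map
$a\mapsto a^\perp$ is an orientation-preserving isomorphism from $\nu_x$ to the
normal plane of $\Sg_s$ at $s(x)$.

We write $D_u$ for the derivative with respect to $s$ in the direction
$u\in E$. Every world-sheet is the center of a chart, so an identity between
tensors on $\cS$ need only be verified at $s=0$.

\section{Formal Integrability}

Work in the chart centered at $\Sg$. Define the positive function $\rho_s$ by
$s^*\mu_{\Sg_s}=\rho_s\,\mu_\Sg$, and put a Euclidean metric on each plane
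$\nu_x$ by
$$G_s(a,b)=\rho_s(x)\,\langle a^\perp,b^\perp\rangle .$$
The factor $\rho_s$, which will be wanted in \S4, does not affect angles. So
$\J_s$ acts on $E$ by rotating each $\nu_x$ through $+90^\circ$ with respect to
$G_s$.

The metric $G_s$ on $\nu_x$ is determined by the point $s(x)$ and the tangent
space of the graph there. In a local trivialization of $\nu$ we therefore have
\begin{equation}\label{jet}
G_s|_{\nu_x}=F(x,s(x),ds_x),
\end{equation}
where $F(x,y,p)$ is computed from the metric $g$ at the point $(x,y)$ and the
subspace
$$P_p=\{(\xi,p\xi)\ :\ \xi\in T_x\Sg\}$$
of slope $p$. For small $y$ and $p$ this subspace is non-degenerate, so $F$ is
smooth. In particular, $G_s$ and $\J_s$ depend smoothly on $s$.

Call a multilinear expression in sections of $\nu$ {\em pointwise} if its value
at each $x$ is a multilinear function of their values at $x$.

\begin{propn}\label{key}
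At $s=0$, the derivative $D_uG$ is pointwise in $u$.
\end{propn}

\begin{proof}
At $y=0$ the splitting $T_x\Sg\oplus\nu_x$ is orthogonal, so the reflection
$(\xi,a)\mapsto(\xi,-a)$ is an isometry. It takes $(\xi,p\xi)$ to
$(\xi,-p\xi)$, so $P_p$ and $P_{-p}$ have the same volume factor $\rho$. It
also takes the component of $a\in\nu_x$ normal to $P_p$ to the component of
$-a$ normal to $P_{-p}$. As a bilinear form is unchanged when both arguments
are negated,
$$F(x,0,p)=F(x,0,-p).$$
Hence $F_p(x,0,0)=0$, and (\ref{jet}) gives
$D_uG|_{\nu_x}=F_y(x,0,0)\,u(x)$.
\end{proof}

\begin{thm}\label{int}
The almost-complex structure $\J$ is formally integrable. That is,
$$N(v,w):=[\J v,\J w]-\J[\J v,w]-\J[v,\J w]-[v,w]=0$$
for all smooth vector fields $v,w$ on $\cS$.
\end{thm}

\begin{proof}
Expand each bracket as $[v,w]=D_vw-D_wv$. The derivatives of $v$ and $w$
cancel, leaving
$$N(v,w)=(D_{\J v}\J)w-(D_{\J w}\J)v+\J(D_w\J)v-\J(D_v\J)w .$$
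Set $s=0$, fix $x\in\Sg$, and let $J$ be the rotation of $\nu_x$. The rotation
of an oriented plane is a smooth function of its metric. By Proposition
\ref{key} and the chain rule, $D_u\J$ therefore acts on $\nu_x$ by an
endomorphism $A_a$ which depends only, and linearly, on $a=u(x)$.
Differentiating $\J^2=-1$ gives $A_aJ=-JA_a$.

Thus $N(v,w)(x)$ is an alternating bilinear function $N_x$ of
$v(x),w(x)\in\nu_x$. Since $\nu_x$ is a plane, it suffices to evaluate $N_x$ on
one basis $a,Ja$, and
$$N_x(a,Ja)=(A_{Ja}J+JA_{Ja})a+(A_a-JA_aJ)a=0 .$$
Hence $N=0$.
\end{proof}

\section{The K\"ahler Metric}

The $L^2$ metric on $\cS$ and its fundamental 2-form are
$$h(v,w)=\int_\Sg\langle v,w\rangle\,\mu_\Sg ,\qquad
\omega(v,w)=h(\J v,w).$$
Evidently $h$ is positive-definite and $\J$-invariant. The form $\omega$ is
that of Marsden and Weinstein \cite{mw}. In the chart centered at $\Sg$, the
definition of $G_s$ gives
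$$h_s(v,w)=\int_\Sg G_s(v,w)\,\mu_\Sg ,\qquad
\omega_s(v,w)=\int_\Sg\sigma_s(v,w)\,\mu_\Sg ,$$
where $\sigma_s$ is the area form of $G_s$ on each $\nu_x$. In particular, $h$
and $\omega$ are smooth.

\begin{thm}\label{kah}
The form $\omega$ is closed. Thus $h$ is a K\"ahler metric for the formally
integrable complex structure $\J$.
\end{thm}

\begin{proof}
For $u,v,w\in E$, differentiation under the integral sign gives
$$d\omega(u,v,w)=\int_\Sg\big[(D_u\sigma)(v,w)+(D_v\sigma)(w,u)
+(D_w\sigma)(u,v)\big]\,\mu_\Sg .$$
The area form of an oriented plane is a smooth function of its metric, so at
$s=0$ the integrand is pointwise, by Proposition \ref{key}. At each $x$ it is
thus an alternating trilinear form on the plane $\nu_x$, and hence is zero.
\end{proof}

This completes the proof of LeBrun's theorem. We close by showing that $h$ is
also K\"ahler in the sense of covariant derivatives.

\begin{propn}\label{par}
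The metric $h$ has a unique smooth torsion-free metric connection $\nabla$, and
$\nabla\J=0$.
\end{propn}

\begin{proof}
In a chart, $\nabla_uv=D_uv+\Gamma(u,v)$ is torsion-free and metric exactly
when the Koszul formula
$$2h(\Gamma(u,v),w)=\int_\Sg\big[(D_uG)(v,w)+(D_vG)(u,w)-(D_wG)(u,v)\big]
\,\mu_\Sg$$
holds for all $u,v,w\in E$. By (\ref{jet}), $D_wG=F_y\,w+F_p\,dw$. Remove $dw$
from the last term by integrating by parts; there is no boundary term, because
$w|_B=0$. Since $G_s$ is invertible, the right side then takes the form
$2\int_\Sg G_s(\Gamma_s(u,v),w)\,\mu_\Sg$. In local components,
$\Gamma_s(u,v)$ is a linear combination of the products
$$u^\alpha v^\beta,\qquad u^\alpha\,\partial_iv^\beta,\qquad
v^\beta\,\partial_iu^\alpha,$$
with coefficients which are smooth functions of the 2-jet of $s$. It is
therefore smooth in $(s,u,v)$ and vanishes on $B$, so it solves the Koszul
formula in $E$. The solution is unique because $h$ is positive-definite, and so
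the connections obtained in different charts agree.

At $s=0$, Proposition \ref{key} shows that no integration by parts is needed
and that $\Gamma_0$ is pointwise. Thus, for fixed $u$,
$$K:=\nabla_u\J=D_u\J+[\Gamma_0(u,\cdot),\J]$$
is an endomorphism of the bundle $\nu$. Since $\nabla h=0$ and $\J$ is
$h$-skew, $K$ is $h$-skew. Hence
$$\int_\Sg f^2\langle Kv,v\rangle\,\mu_\Sg=h(K(fv),fv)=0$$
for all $v\in E$ and $f\in C^\infty(\Sg)$, and it follows that $K$ is skew on
each plane $\nu_x$. There it is a multiple of $J$. But $K$ also anticommutes
with $J$, because $\J^2=-1$. Therefore $K=0$.
\end{proof}

\end{document}
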